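\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\luc}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Nar}{\operatorname{Nar}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cV}{{\cal V}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
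\newcommand{\Wb}{\overline{W}}

\begin{document}
\pagestyle{plain}

\title{Rational Lucas-Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Replacing each factor $n$ in the formula for a Catalan number by the Lucas polynomial $\{n\}$ gives a polynomial in $s$ and $t$. Shapiro asked what this polynomial counts, and his question led Sagan and Savage to Mahonian pairs. Bennett, Carrillo, Machacek, and Sagan answered it, but left open the same problem for the rational Catalan numbers. We solve the rational problem for every finite irreducible Coxeter group. In type $A$ we interpret $\{a+b-1\}!/(\{a\}!\{b\}!)$, for all coprime $a$ and $b$, by tilings attached to the run structure of a circular word. The same construction handles the rational Narayana, Kirkman, and Kreweras numbers. When the Coxeter number is even we give a model which is uniform in the type: the Lucas analogue counts distinguished subwords in the centralizer of the longest element. A special case is a new answer to Shapiro's question, by walks in the hyperoctahedral group.
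\end{abstract}

\section{Introduction}

We begin with the polynomials that we wish to interpret. Let $s$ and $t$ be indeterminates. The {\it Lucas polynomials\/} are given by $\{0\}=0$, $\{1\}=1$, and $\{n\}=s\{n-1\}+t\{n-2\}$ for $n\ge2$. They become the Fibonacci numbers when $s=t=1$, and the usual $q$-integers when $s=1+q$ and $t=-q$. Put
$$
\{n\}!=\{1\}\{2\}\cdots\{n\}\qquad\mbox{and}\qquad \luc{n}{k}=\frac{\{n\}!}{\{k\}!\{n-k\}!}.
$$
For coprime positive integers $a$ and $b$, the {\it rational Lucas-Catalan number\/} is
\begin{equation}
\label{cat}
\Cat\{a,b\}=\frac{\{a+b-1\}!}{\{a\}!\{b\}!}.
\end{equation}
More generally, let $W$ be a finite irreducible Coxeter group with rank $r$, degrees $d_1,\ldots,d_r$, exponents $e_i=d_i-1$, and Coxeter number $h$. If $p$ is a positive integer coprime to $h$, then let
\begin{equation}
\label{catW}
\Cat_p\{W\}=\prod_{i=1}^r\frac{\{p+(pe_i\bmod h)\}}{\{d_i\}}.
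\end{equation}
For a Weyl group the residues $pe_i\bmod h$ are a rearrangement of the exponents. In particular $\Cat_b\{\fS_a\}=\Cat\{a,b\}$. The choices $p=h+1$ and $p=kh+1$ give the analogues of the Coxeter-Catalan and Fuss-Catalan numbers.

Sagan and Savage~\cite{ss:cib} interpreted $\luc nk$ by tilings of a rectangle, and Shapiro then asked for an interpretation of $\Cat\{n,n+1\}$. The question appears in~\cite[Section 6.1]{ss:mp}, where it is described as the origin of the notion of a Mahonian pair. Ekhad~\cite{ekh} observed that the coefficients are nonnegative. Bennett, Carrillo, Machacek, and Sagan~\cite{bcms} found a model by partial tilings of a staircase. Their method extends to the Fuss-Catalan numbers of the infinite families, but they had to leave the rational case open. Garrett and Killpatrick~\cite{gk} treated the ordinary Narayana numbers.

Sagan and Tirrell~\cite{st} factored $\{n\}$ into {\it Lucas atoms}. It follows from their work that a quotient such as~\eqref{cat} or~\eqref{catW} lies in $\bbN[s,t]$ as soon as it is a polynomial. So nonnegativity is known, but that argument does not say what the coefficients count. Atoms are also the tool in recent work on Lucas positivity~\cite{ber,dqwz}. As far as we know, no interpretation of~\eqref{cat} for general $a$ and $b$ has been given.

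We will interpret~\eqref{catW} for every $W$ and every $p$. There are two main results.
\begin{enumerate}
\item[(1)] For all coprime $a$ and $b$, the polynomial $\Cat\{a,b\}$ is the generating function for {\it tiled run trees\/} (Theorem~\ref{main}). The rational Narayana, Kirkman, and Kreweras numbers have models of the same kind (Corollary~\ref{nkk}).
\item[(2)] Whenever $h$ is even, $\Cat_p\{W\}$ is the generating function for certain closed walks in the centralizer of the longest element of $W$ (Theorem~\ref{fold}).
\end{enumerate}
Only the odd dihedral groups escape both statements, and they are easy. The walks in (2) are Deodhar's distinguished subwords~\cite{deo}, which Galashin, Lam, Trinh, and Williams~\cite{gltw} used to interpret the ordinary rational Coxeter-Catalan numbers. When the longest element is central, (2) follows quickly from their theorem. The other cases, including Shapiro's, require Hecke algebras with unequal parameters.

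Here is the plan of the paper. Section~\ref{tq} constructs tilings for two simple quotients of Lucas polynomials. Section~\ref{pv} proves a Vandermonde convolution whose coefficients count tilings. These ingredients are combined in Section~\ref{rt} to obtain (1). Coxeter groups are the subject of Section~\ref{wc}, and we end with comments and questions.

\section{Tilings for two quotients}
\label{tq}

A {\it tiling\/} of a strip of cells is a covering by monominoes and dominoes. Its {\it weight\/} is $s^it^j$ if it uses $i$ monominoes and $j$ dominoes. The weight of a tuple of tilings is the product of their weights, and the weight $\wt\cal S$ of a set is the sum of the weights of its elements. We will use three basic sets.
\begin{itemize}
\item $\cT(n)$ consists of the tilings of $n-1$ cells, with $\cT(0)=\emptyset$. It is well known that $\wt\cT(n)=\{n\}$.
\item $\cD^j$ consists of the single tiling by $j$ dominoes, so $\wt\cD^j=t^j$.
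\item $\cE$ consists of a pair of monominoes together with four differently labeled dominoes, so $\wt\cE=s^2+4t$.
\end{itemize}

Write $s=\al+\be$ and $t=-\al\be$. Then $\{n\}=(\al^n-\be^n)/(\al-\be)$ and $(\al-\be)^2=s^2+4t$. Also let $\langle n\rangle=\al^n+\be^n$. The next two identities are checked by expanding in $\al$ and $\be$. For $0\le c\le m,n$,
\begin{equation}
\label{cut}
\{c\}\{m+n-c\}=\{m\}\{n\}-(-t)^c\{m-c\}\{n-c\},
\end{equation}
and for $0\le n\le m$,
\begin{equation}
\label{delta}
\langle m+n\rangle=(-t)^n\langle m-n\rangle+(s^2+4t)\{m\}\{n\}.
\end{equation}

Suppose that $d$ divides $n$ and $n>0$. An element of $\cQ(n,d)$ is formed as follows. Take a strip of $n-d$ cells and cut some number $j\ge0$ of blocks of $d$ cells from its right end. Then tile all the pieces so that each of the $j$ blocks begins with a domino. We let $\cQ(0,d)=\emptyset$. Divisibility of $\{n\}$ by $\{d\}$ is classical, and tilings for the quotient also appear in~\cite{bcms}.

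\begin{lem}
\label{Qlem}
We have $\wt\cQ(n,d)=\{n\}/\{d\}$.
\end{lem}
\begin{proof}
For $n>0$, separating the case $j=0$ from the others gives
$$
\wt\cQ(n,d)=\{n-d+1\}+t\{d-1\}\wt\cQ(n-d,d).
$$
By~\eqref{cut} with $c=1$, the quotient $\{n\}/\{d\}$ satisfies the same recursion. Both vanish at $n=0$.
\end{proof}

We will also have to divide by two Lucas polynomials at once. Given positive integers $u$ and $v$, let $e=\gcd(u,v)$ and $l=\lcm(u,v)$. Name the two integers so that $u/e$ is odd, taking $u\le v$ if either order would do. Define a set $\cL(u,v)=\cL(v,u)$ in three cases.
\begin{enumerate}
\item[(L1)] If one of $u,v$ divides the other, then $\cL(u,v)=\cD^0$.
\item[(L2)] Otherwise, if $e$ is odd, let $x$ be the integer with $0<x<l$, $x\equiv0\pmod u$, and $x\equiv e\pmod v$. Put
$$
\cL(u,v)=\big(\cQ(x,u)\times\cQ(l-x+e,v)\big)\ \uplus\ \big(\cD^e\times\cQ(x-e,v)\times\cQ(l-x,u)\big).
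$$
\item[(L3)] Otherwise $e$ is even. Write $u/e=2\mu+1$. For $1\le i\le\mu$ let $j_i$ be the residue of $vi/e$ modulo $2\mu+1$ with $|j_i|\le\mu$. Put
$$
\cL(u,v)=\cD^{(v-e)\mu}\ \uplus\ \biguplus_{i=1}^{\mu}\ \cE\times\cD^{v(\mu-i)}\times\cT(e)\times\cT(vi+ej_i)\times\cQ(vi-ej_i,u).
$$
\end{enumerate}
In (L3) we have $e|j_i|\le vi$, because $j_i$ is a residue of least absolute value, and $u$ divides $vi-ej_i$. So all these sets are defined. Case (L2) is a Lucas version of the formula of Lam and Leung~\cite{ll} for binary cyclotomic polynomials.

\begin{lem}
\label{Llem}
We have
$$
\wt\cL(u,v)=\frac{\{l\}\{e\}}{\{u\}\{v\}}.
$$
\end{lem}
\begin{proof}
Case (L1) is clear. In case (L2), equation~\eqref{cut} with $c=e$ odd reads
$$
\{e\}\{l\}=\{x\}\{l-x+e\}+t^e\{x-e\}\{l-x\}.
$$
Divide by $\{u\}\{v\}$ and apply Lemma~\ref{Qlem}.

In case (L3) both $e$ and $v$ are even, and $l/v=u/e=2\mu+1$. Summing geometric series from the middle outward gives
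$$
\frac{\{l\}}{\{v\}}=t^{v\mu}+\sum_{i=1}^\mu t^{v(\mu-i)}\langle2vi\rangle
\qquad\mbox{and}\qquad
\frac{\{u\}}{\{e\}}=t^{e\mu}+\sum_{j=1}^\mu t^{e(\mu-j)}\langle2ej\rangle .
$$
By~\eqref{delta},
$$
\langle2vi\rangle=t^{vi-e|j_i|}\langle2e|j_i|\rangle+(s^2+4t)\{vi+ej_i\}\{vi-ej_i\}.
$$
Since $v/e$ is coprime to $2\mu+1$, the numbers $|j_1|,\ldots,|j_\mu|$ are a rearrangement of $1,\ldots,\mu$. Therefore
$$
\frac{\{l\}}{\{v\}}=t^{(v-e)\mu}\,\frac{\{u\}}{\{e\}}+(s^2+4t)\sum_{i=1}^\mu t^{v(\mu-i)}\{vi+ej_i\}\{vi-ej_i\}.
$$
Multiplying by $\{e\}/\{u\}$ finishes the proof.
\end{proof}

For example, $\wt\cL(6,4)=t^2+(s^2+4t)s^2$, which is $\{12\}\{2\}/(\{6\}\{4\})$. If $u$ and $v$ both divide $n$, we let
$$
\cR(n;u,v)=\cQ(n,\lcm(u,v))\times\cL(u,v).
$$
The two lemmas give
\begin{equation}
\label{R}
\wt\cR(n;u,v)=\frac{\{n\}\{\gcd(u,v)\}}{\{u\}\{v\}}.
\end{equation}

\section{A positive Vandermonde convolution}
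\label{pv}

The $q$-Vandermonde identity contains powers of $q$, and these are not polynomials in $s$ and $t$. Our next task is to replace them by generating functions for tilings.

Fix positive integers $a$ and $b$, not necessarily coprime. For $1\le k\le\min(a,b)$ let
$$
A_k=(a-k)(b-k),\qquad B_k=k(k-1),\qquad E_k=B_k-A_k=k(a+b-1)-ab.
$$
Call $k$ {\it exceptional\/} if $A_k$ is odd and $E_k\ge0$. In that case $k\ge2$, and $a-k$ and $b-k$ are odd and positive. So $k+1\le\min(a,b)$, the number $A_{k+1}$ is even, and $E_{k+1}>0$. In particular, the pairs $\{k,k+1\}$ with $k$ exceptional are disjoint. There are no exceptional indices unless $a\equiv b\pmod2$, and then we write $n_k=(a+b)/2-k$.

Define a set $\cV(a,b,k)$ as follows.
\begin{enumerate}
\item[(V1)] If $E_k<0$, then $\cV(a,b,k)=\cD^{B_k+1}\times\cT(-E_k-1)$.
\item[(V2)] If $E_k\ge0$ and neither $k$ nor $k-1$ is exceptional, then $\cV(a,b,k)=\cD^{A_k}\times\cT(E_k+1)$.
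\item[(V3)] If $k$ is exceptional, then $\cV(a,b,k)=\cD^{A_k-n_k+1}\times\cT(E_k+1)\times\cal P$. Here $\cal P$ consists of the pairs in $\cT(a-k)\times\cT(b-k)$ which contain a monomino.
\item[(V4)] If $k-1$ is exceptional, then $\cV(a,b,k)=\cD^{A_k}\times\cal S$. Here $\cal S$ consists of the tilings of $E_k$ cells which are not a concatenation of $n_{k-1}$ dominoes and three tilings of $k-2$, $k-1$, and $E_{k-1}$ cells, in this order.
\end{enumerate}
The lengths in (V4) do add up to $E_k$, since $2n_{k-1}+(k-2)+(k-1)=a+b-1$.

\begin{thm}
\label{van}
For all positive integers $a$ and $b$,
$$
\luc{a+b-1}{a-1}=\sum_{k=1}^{\min(a,b)}\wt\cV(a,b,k)\,\luc ak\luc{b-1}{k-1}.
$$
\end{thm}
\begin{proof}
Let $U_k=\luc ak\luc{b-1}{k-1}$. The $q$-Vandermonde identity~\cite[(3.3.10)]{and} gives
$$
\gauss{a+b-1}{a-1}_q=\sum_k q^{k(k-1)}\gauss ak_q\gauss{b-1}{k-1}_q.
$$
Since $\luc nk=\al^{k(n-k)}\gauss nk_{\be/\al}$, its homogeneous form is
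\begin{equation}
\label{hom}
\luc{a+b-1}{a-1}=\sum_k\al^{A_k}\be^{B_k}U_k.
\end{equation}
Define an operator on $\bbZ[\al,\be]$ by
$$
\psi(f)=\frac{\be f(\al,\be)-\al f(\be,\al)}{\be-\al}.
$$
It is linear over $\bbZ[s,t]$. We have $\psi(\be^j)=\{j+1\}$ for $j\ge0$, and $\psi(\al^j)=t\{j-1\}$ for $j\ge1$. Apply $\psi$ to~\eqref{hom} and use the fact that $B_k$ is even. The result is $\luc{a+b-1}{a-1}=\sum_kc_kU_k$, where
$$
c_k=\begin{cases}t^{B_k+1}\{-E_k-1\}&\mbox{if $E_k<0$,}\\ (-t)^{A_k}\{E_k+1\}&\mbox{if $E_k\ge0$.}\end{cases}
$$
So $c_k=\wt\cV(a,b,k)$ in cases (V1) and (V2).

Now let $k$ be exceptional, so that $c_k$ is negative. We compensate by borrowing from the next term. Cancelling factorials shows that
\begin{equation}
\label{syz}
\{a-k\}\{b-k\}U_k=\{k\}\{k+1\}U_{k+1}.
\end{equation}
As $A_{k+1}=A_k-2n_k+1$, we can put
$$
w=t^{A_k-n_k+1}\{E_k+1\}=t^{A_{k+1}+n_k}\{E_k+1\}.
$$
By~\eqref{syz}, the sum is unchanged if $c_k$ and $c_{k+1}$ are replaced by
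\begin{align*}
c_k+w\{a-k\}\{b-k\}&=w\left(\{a-k\}\{b-k\}-t^{n_k-1}\right),\\
c_{k+1}-w\{k\}\{k+1\}&=t^{A_{k+1}}\left(\{E_{k+1}+1\}-t^{n_k}\{k\}\{k+1\}\{E_k+1\}\right).
\end{align*}
Exactly one pair in $\cT(a-k)\times\cT(b-k)$ has no monomino, and its weight is $t^{n_k-1}$. So the first polynomial is the weight of the set in (V3). In the second, the subtracted product is the weight of the concatenations excluded in (V4) at index $k+1$. The pairs $\{k,k+1\}$ are disjoint, so all these replacements can be made together.
\end{proof}

\section{Run trees}
\label{rt}

\subsection{The main theorem}

Consider a circular word with $a$ ones and $b$ twos, where $a,b>0$. It has the same number $k$ of runs of ones as of twos. Delete the twos and mark the first letter of each run of ones. This produces a shorter circular word with $k$ marked and $a-k$ unmarked letters. In the same way the twos produce a word with $k$ marked and $b-k$ unmarked letters. Repeating the process and recording the numbers of runs leads to the following definition.

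Let $a,b\ge0$ be not both zero. If $ab=0$, then the only {\it run tree of type $(a,b)$\/} is a single leaf. Otherwise a run tree of type $(a,b)$ consists of a root labeled $(a,b,k)$, where $1\le k\le\min(a,b)$, a left subtree of type $(k,a-k)$, and a right subtree of type $(k,b-k)$.

A {\it tiled run tree\/} is a run tree in which each internal vertex, with label $(a,b,k)$ say, carries an element of
\begin{equation}
\label{vertex}
\cV(a,b,k)\times\cQ\big(\gcd(a,b),\gcd(a,b,k)\big)\times\cR\big(k;\gcd(a,k),\gcd(b,k)\big).
\end{equation}
Its weight is $s^it^j$, where $i$ and $j$ are the total numbers of monominoes and dominoes. Let $\cK(a,b)$ be the set of tiled run trees of type $(a,b)$.

We must allow $a$ and $b$ to have a common factor, since this can happen in a subtree even when it does not happen at the root.

\begin{thm}
\label{main}
If $g=\gcd(a,b)$, then
$$
\wt\cK(a,b)=\{g\}\,\frac{\{a+b-1\}!}{\{a\}!\{b\}!}.
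$$
In particular, $\Cat\{a,b\}=\wt\cK(a,b)$ for all coprime $a$ and $b$.
\end{thm}
\begin{proof}
Let $K(a,b)$ denote the right side. We induct on $a+b$. If $ab=0$, then both sides equal $1$. Otherwise take $1\le k\le\min(a,b)$, and put $u=\gcd(a,k)$, $v=\gcd(b,k)$, and $e=\gcd(u,v)=\gcd(a,b,k)$. Directly from the definition of $K$,
\begin{equation}
\label{three}
\luc{a+b-1}{a-1}=\frac{\{a\}}{\{g\}}K(a,b),\quad
\luc ak=\frac{\{a\}}{\{u\}}K(k,a-k),\quad
\luc{b-1}{k-1}=\frac{\{k\}}{\{v\}}K(k,b-k).
\end{equation}
Substitute these into Theorem~\ref{van} and multiply by $\{g\}/\{a\}$. This gives
$$
K(a,b)=\sum_k\wt\cV(a,b,k)\cdot\frac{\{g\}}{\{e\}}\cdot\frac{\{k\}\{e\}}{\{u\}\{v\}}\cdot K(k,a-k)\,K(k,b-k).
$$
By Lemma~\ref{Qlem} and~\eqref{R}, the first three factors make up the weight of~\eqref{vertex}. By induction, the last two are the weights of the possible left and right subtrees.
\end{proof}

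Give $s$ degree $1$ and $t$ degree $2$. Comparing degrees shows that, for coprime $a$ and $b$, every element of $\cK(a,b)$ covers exactly $(a-1)(b-1)$ cells.

To illustrate the theorem, first note that $\cK(1,b)$ and $\cK(a,1)$ each consist of one tree with no tiles. In type $(3,2)$ the choices $k=1$ and $k=2$ contribute $t$ and $\{3\}$, for a total of $s^2+2t$. In type $(3,5)$ we have $(E_1,E_2,E_3)=(-8,-1,6)$. The three sets $\cV(3,5,k)$ have weights $t\{7\}$, $0$, and $\{7\}$, and so
$$
\wt\cK(3,5)=t\{7\}+\{7\}(s^2+2t)=\{7\}(s^2+3t)=\frac{\{7\}\{6\}}{\{3\}\{2\}}.
$$
In type $(5,7)$ the index $k=4$ is exceptional. Counting tiled run trees by the value of $k$ at the root gives
$$
28657\cdot1+144\cdot24+1\cdot120+55\cdot60+10121\cdot8=116501,
$$
where the first factor in each term is $|\cV(5,7,k)|$. This agrees with the Fibonacci quotient $(21\cdot34\cdot55\cdot89)/(2\cdot3\cdot5)$.

\subsection{Extensions}

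The rational Catalan numbers come with three standard companion families; see Armstrong, Rhoades, and Williams~\cite{arw}. For coprime $a$ and $b$, the Lucas analogues of the {\it Narayana\/} and {\it Kirkman\/} numbers are
$$
\Nar\{a,b;k\}=\frac1{\{a\}}\luc ak\luc{b-1}{k-1}
\qquad\mbox{and}\qquad
\frac1{\{a\}}\luc ak\luc{b+k-1}{k-1}.
$$
The analogues of the {\it Kreweras\/} numbers are $\{b-1\}!/\prod_j\{m_j\}!$, where $\sum_jm_j=b$ and $\sum_jjm_j=a$.

To treat the last family we extend the notation $\cK$ to any number of positive arguments. Let $\cK(k_1)=\cD^0$. For $r\ge2$ put $n=k_1+\cdots+k_{r-1}$ and
$$
\cK(k_1,\ldots,k_r)=\cK(k_1,\ldots,k_{r-1})\times\cK(n,k_r)\times\cR\big(n;\gcd(k_1,\ldots,k_{r-1}),\gcd(n,k_r)\big).
$$
When $r=2$ the first and last factors each have a single element with no tiles, so this agrees with the earlier definition.

\begin{cor}
\label{nkk}
\begin{enumerate}
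\item[{\rm(i)}] If $\gcd(a,b,k)=1$ and $1\le k\le\min(a,b)$, then $\frac1{\{a\}}\luc ak\luc{b-1}{k-1}$ is the weight of
$$
\cR\big(k;\gcd(a,k),\gcd(b,k)\big)\times\cK(k,a-k)\times\cK(k,b-k).
$$
\item[{\rm(ii)}] If $g=\gcd(k_1,\ldots,k_r)$, then
$$
\wt\cK(k_1,\ldots,k_r)=\{g\}\,\frac{\{k_1+\cdots+k_r-1\}!}{\{k_1\}!\cdots\{k_r\}!}.
$$
\end{enumerate}
These formulas interpret all the rational Narayana, Kirkman, and Kreweras analogues.
\end{cor}
\begin{proof}
Part (i) follows from~\eqref{three}, \eqref{R}, and Theorem~\ref{main}. Part (ii) follows from the last two of these by induction on $r$, since $g$ is the greatest common divisor of $\gcd(k_1,\ldots,k_{r-1})$ and $\gcd(n,k_r)$.

The Narayana case is (i), and the Kirkman case is (i) with $b+k$ in place of $b$. In the Kreweras case, a common divisor of the $m_j$ divides both $a$ and $b$. So (ii) applies to the nonzero $m_j$ with $g=1$.
\end{proof}

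Theorem~\ref{van} also supplies a Lucas version of the fact that Narayana numbers add up to Catalan numbers:
$$
\Cat\{a,b\}=\sum_k\wt\cV(a,b,k)\,\Nar\{a,b;k\}.
$$

\section{Walks in Coxeter groups}
\label{wc}

\subsection{Folding}

Let $W$ be finite and irreducible with longest element $w_0$. The Coxeter number is odd only for the types $A_{2m}$ and $I_2(2m+1)$. Until Section~\ref{odd} we assume that $h$ is even, so that $p$ is odd.

Conjugation by $w_0$ permutes the simple generators, and each orbit consists of one generator or of two commuting generators. The products over the orbits are Coxeter generators for the centralizer $\Wb$ of $w_0$. For such a generator $\rho$, let $L(\rho)\in\{1,2\}$ be the size of its orbit. There are four possibilities. In type $B_m$ we write $\rho_0$ for the sign change and $\rho_1,\ldots,\rho_{m-1}$ for the adjacent transpositions.
$$
\begin{array}{l|l|l}
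W&\Wb&L\\ \hline
\mbox{$w_0$ central}&W&\mbox{always $1$}\\
A_{2m-1},\ m\ge2&B_m&L(\rho_0)=1,\ L(\rho_i)=2\mbox{ for }i\ge1\\
D_{m+1},\ m\ge4\mbox{ even}&B_m&L(\rho_0)=2,\ L(\rho_i)=1\mbox{ for }i\ge1\\
E_6&F_4&1,1,2,2\mbox{ along the diagram}
\end{array}
$$
In each case $\Wb$ has Coxeter number $h$. Let $n_i$ be the number of generators with $L=i$, so that $n_1+2n_2=r$.

List the generators of $\Wb$ in any order, and let $c$ be their product. Let $\sigma_1\ldots\sigma_N$ be the word obtained by repeating the list $p$ times. A {\it distinguished walk\/} is a sequence $u_0,u_1,\ldots,u_N$ in $\Wb$, beginning and ending at the identity, which obeys two rules.
\begin{itemize}
\item If $u_{i-1}\sigma_i$ is shorter than $u_{i-1}$, then $u_i=u_{i-1}\sigma_i$. This is a {\it down step}.
\item Otherwise either $u_i=u_{i-1}\sigma_i$, an {\it up step}, or $u_i=u_{i-1}$, a {\it stay}.
\end{itemize}
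For such a walk, let $f_1$ and $f_2$ be the numbers of stays at letters with $L=1$ and with $L=2$. Let $d$ be the sum of $L(\sigma_i)$ over the down steps.

\begin{lem}
\label{par}
Every distinguished walk has $f_1\ge n_1$, $f_2\ge n_2$, and $f_2\equiv n_2\pmod2$.
\end{lem}
\begin{proof}
Deleting the letters at the stays leaves a word for the identity. So $c^p$ is a product of reflections, one conjugate to each deleted letter.

If $w_0$ is central, then $f_2=n_2=0$. No $pe_i$ is divisible by $h$, so $c^p$ has no nonzero fixed vector, and at least $r$ reflections are needed.

The group $B_m$ maps onto $\{\pm1\}\times\fS_m$, with $\rho_0$ generating the first factor. The image of $c^p$ is $-1$ paired with an $m$-cycle. Hence the number of stays at $\rho_0$ is odd, while the number of other stays is at least $m-1$ and has the same parity as $m-1$.

The group $F_4$ maps onto $\fS_3\times\fS_3$, with one factor for each value of $L$. The image of $c^p$ is a pair of $3$-cycles. Hence $f_1$ and $f_2$ are even and at least $2$.
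\end{proof}

We can therefore define the {\it weight\/} of a distinguished walk to be the following element of $\bbN[s,t]$:
\begin{equation}
\label{walkwt}
s^{f_1-n_1}\ \big(s^2(s^2+4t)\big)^{(f_2-n_2)/2}\ t^{d}.
\end{equation}
To get objects with monomial weights, attach to the walk a sequence of $(f_2-n_2)/2$ elements of the five-element set $\cE$.

\begin{thm}
\label{fold}
Let $W$ be a finite irreducible Coxeter group with even Coxeter number $h$, and let $p$ be coprime to $h$. Then $\Cat_p\{W\}$ is the sum of the weights of the distinguished walks in $\Wb$.
\end{thm}

In particular, $\Cat\{2m,b\}$ counts walks in $B_m$ along the word $(\rho_0\rho_1\cdots\rho_{m-1})^b$. One of $n$ and $n+1$ is even, so this includes all of Shapiro's polynomials. For example, there are eight walks along $(\rho_0\rho_1)^3$. The pair $(f_1,f_2)$ is $(3,3)$ once, $(1,3)$ twice, $(3,1)$ twice, and $(1,1)$ three times. Their total weight is
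$$
s^4(s^2+4t)+2s^2t(s^2+4t)+2s^2t^2+3t^3=s^6+6s^4t+10s^2t^2+3t^3=\Cat\{4,3\}.
$$

\subsection{Hecke algebras}

We first turn the theorem into a statement about one variable. The up steps and the down steps of a walk have the same total $L$, so $f_1+2f_2+2d=pr$. Thus~\eqref{walkwt} is homogeneous of degree $(p-1)r$. So is $\Cat_p\{W\}$, because the exponents are symmetric under $e\mapsto h-e$.

It is therefore enough to prove the theorem when $t=1$ and $s=v-v^{-1}$, with $v$ an indeterminate. Put $x=v^2$. Then $\al=v$, $\be=-v^{-1}$, and
\begin{equation}
\label{target}
\Cat_p\{W\}=v^{-(p-1)r}\prod_{i=1}^r\frac{x^{p_i}-(-1)^{p_i}}{x^{d_i}-(-1)^{d_i}},\qquad\mbox{where }p_i=p+(pe_i\bmod h).
\end{equation}
Let $z_\rho=v^{L(\rho)}-v^{-L(\rho)}$. Let $Z_p$ be the sum, over all distinguished walks, of the product of $z_{\sigma_i}$ over the stays. Note that $Z_1=\prod_\rho z_\rho$, since for $p=1$ every step must be a stay. Also $z_\rho=s$ if $L(\rho)=1$, and $z_\rho^2=s^2(s^2+4)$ if $L(\rho)=2$. So the sum of the weights is $Z_p/Z_1$, and we must show that $Z_p/Z_1$ equals~\eqref{target}.

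Suppose now that $\Wb$ has type $B_m$ or $F_4$. Its Hecke algebra has a basis $T_u$, $u\in\Wb$, with quadratic relations $T_\rho^2=1+z_\rho T_\rho$. Let $\tau$ be the linear form which extracts the coefficient of the identity. We have $T_uT_\rho^{-1}=T_{u\rho}$ if $u\rho$ is shorter than $u$, and $T_uT_\rho^{-1}=T_{u\rho}-z_\rho T_u$ otherwise. The number of stays has the same parity as $N$. Consequently
\begin{equation}
\label{Ztau}
Z_p=(-1)^N\tau\big(T_{\sigma_1}^{-1}\cdots T_{\sigma_N}^{-1}\big)=(-1)^{n_1+n_2}\,\tau\big(T_{c^{-1}}^{-p}\big).
\end{equation}

We use the following standard facts, for which see~\cite[Chapters 7--9]{gp}. First, $\tau(T_uT_w)=0$ unless $uw$ is the identity. Second, $\tau=\sum_\chi\chi_v/S_\chi$. Here $\chi$ runs over the irreducible characters of $\Wb$, the character $\chi_v$ of the Hecke algebra deforms $\chi$, and $S_\chi$ is its Schur element. For the trivial and sign characters the Schur elements are $P(x)$ and $P(x^{-1})$, where $P(x)=\sum_ux^{L(u)}$ and $L$ is extended additively along reduced words.

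Third, $T_c^h$ is central. Springer's determinant argument~\cite[Section 9.2]{gp} then shows that
$$
\chi_v(T_c^k)=\chi(c^k)\,\xi_\chi^k\quad\mbox{for all $k\in\bbZ$},\qquad\mbox{where }\xi_\chi=\prod_\rho v^{L(\rho)\chi(\rho)/\chi(1)}.
$$
The characters of a Weyl group are rational, so $\chi(c^k)=\chi(c)$ when $k$ is coprime to $h$. Thus, for every integer $p$ coprime to $h$, positive or negative,
\begin{equation}
\label{trace}
\tau(T_c^{-p})=\sum_\chi\frac{\chi(c)\,\xi_\chi^{-p}}{S_\chi}.
\end{equation}
The right side is the same for all Coxeter elements, since they are conjugate. In particular we may replace $c^{-1}$ by $c$ in~\eqref{Ztau}.

The next lemma is a type $B$ version of Jones's calculation for torus knots~\cite{jon}. Write $H_p$ for the complete homogeneous symmetric function of degree $p$.

\begin{lem}
\label{typeB}
Let $\Wb=B_m$. Put $y=v^{L(\rho_1)}$, $\kappa_1=v^{L(\rho_0)}$, and $\kappa_2=-v^{-L(\rho_0)}$. Let $\Xi$ consist of the $2m$ elements
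$$
\xi_{i,k}=\kappa_i\,y^{m-1-2k}\qquad(i=1,2,\quad 0\le k<m).
$$
If $p>0$ is coprime to $2m$, then $Z_p/Z_1=H_p(\Xi)/H_1(\Xi)$.
\end{lem}
\begin{proof}
The element $c$ is a negative $m$-cycle. By the Murnaghan--Nakayama rule, $\chi(c)$ vanishes unless $\chi$ is indexed by $(\lambda,\emptyset)$ or $(\emptyset,\lambda)$ for a hook $\lambda=(m-k,1^k)$. Call these cases $i=1$ and $i=2$. We then have
$$
\chi(c)=(-1)^{k+i-1},\qquad\frac{\chi(\rho_0)}{\chi(1)}=(-1)^{i-1},\qquad\frac{\chi(\rho_1)}{\chi(1)}=\frac{m-1-2k}{m-1}.
$$
Since $p$ is odd, it follows that $\chi(c)\xi_\chi^{-p}=(-1)^k\xi_{i,k}^{-p}$.

Let $[j]=(y^j-y^{-j})/(y-y^{-1})$. The formula for Schur elements in type $B$ (see~\cite[Section 10.5]{gp} or~\cite{cj}) says that, for a bipartition with one empty component,
$$
S_\chi=\prod_{\square\in\lambda}y^{\,\mathrm{ct}(\square)}\,[\mathrm{hk}(\square)]\,\big(1-y^{2\,\mathrm{ct}(\square)}\kappa_i/\kappa_{3-i}\big).
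$$
Here $\mathrm{ct}$ and $\mathrm{hk}$ denote content and hook length.

For our hook, the contents are $k'-k$ with $0\le k'<m$. The hook lengths are $m$, then $1,\ldots,k$, and then $1,\ldots,m-1-k$. Using $1-y^{2j}=-y^j(y-y^{-1})[j]$ we obtain
$$
\prod_{\xi\in\Xi,\ \xi\ne\xi_{i,k}}\Big(1-\frac{\xi_{i,k}}{\xi}\Big)=\frac{(y^{-1}-y)^{m-1}}{[m]}\,(-1)^kS_\chi .
$$
Substitute this into~\eqref{trace} and apply the partial fraction formula
$$
H_p(\eta_1,\ldots,\eta_n)=\sum_j\eta_j^p\prod_{l\ne j}(1-\eta_l/\eta_j)^{-1}
$$
to the reciprocals of the elements of $\Xi$. These reciprocals form the set $-\Xi$, and so
$$
\tau(T_c^{-p})=-\frac{(y^{-1}-y)^{m-1}}{[m]}\,H_p(\Xi).
$$
The factor in front does not depend on $p$, and~\eqref{Ztau} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{fold}}

We go through the four lines of the table.

\medskip\noindent{\it The element $w_0$ is central.\/} Galashin, Lam, Trinh, and Williams~\cite{gltw} proved that, for any finite irreducible $W$ and any $p$ coprime to $h$,
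$$
\sum(x-1)^{f}x^{d}=(x-1)^r\prod_{i=1}^r\frac{x^{p_i}-1}{x^{d_i}-1}.
$$
The sum is over the distinguished walks in $W$ itself, with $f$ stays and $d$ down steps. Since $f+2d=pr$, the left side is $v^{pr}Z_p$, and $(x-1)^r=v^rZ_1$. When $w_0$ is central all the $d_i$ are even. So all the $e_i$ are odd and all the $p_i$ are even. Hence $Z_p/Z_1$ equals~\eqref{target}.

\medskip\noindent{\it Type $A_{2m-1}$.\/} In Lemma~\ref{typeB} we have $\kappa_1=\al$, $\kappa_2=\be$, and $y=\al^2$. As $\al\be=-1$, the set $\Xi$ consists of the elements $\al^{2m-1-j}\be^j$ with $0\le j<2m$. The $q$-binomial theorem gives $H_p(\Xi)=\luc{2m+p-1}{p}$, and so
$$
\frac{Z_p}{Z_1}=\frac1{\{2m\}}\luc{2m+p-1}{p}=\Cat\{2m,p\}.
$$

\medskip\noindent{\it Type $D_{m+1}$ with $m$ even.\/} Now $\kappa_1=x$, $\kappa_2=-x^{-1}$, and $y=v$. So $\Xi=-v^{-(m+1)}\,\Xi'$, where $\Xi'$ consists of $1,x,\ldots,x^{m-1}$ and $-x^2,-x^3,\ldots,-x^{m+1}$. We have
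$$
\sum_{j\ge0}H_j(\Xi')Y^j=\frac{(1+Y)(1+xY)(1-x^mY)(1-x^{m+1}Y)}{(1-Y^2)(1-x^2Y^2)\cdots(1-x^{2m+2}Y^2)}.
$$
The odd part of the numerator is $(1+x)(1-x^m)Y(1-x^{m+1}Y^2)$. Therefore, for $p=2k+1$,
$$
\frac{H_p(\Xi')}{H_1(\Xi')}=\gauss{m+k+1}{k}_{x^2}-x^{m+1}\gauss{m+k}{k-1}_{x^2}=\gauss{m+k}{k}_{x^2}\frac{x^{p+m}+1}{x^{m+1}+1}.
$$
The exponents of $D_{m+1}$ are $1,3,\ldots,2m-1$ and $m$, so this is the product in~\eqref{target}. Passing from $\Xi'$ to $\Xi$ supplies the factor $v^{-(p-1)(m+1)}$.

\medskip\noindent{\it Type $E_6$.\/} Here we interpolate. The character table of $F_4$~\cite[Appendix C]{gp} shows that $\chi(c)\ne0$ for exactly twelve characters. Nine of them factor through $\fS_3\times\fS_3$. The other three have degrees $6$, $6$, and $12$, and they vanish on reflections. For all twelve, then, $\xi_\chi=x^{\epsilon_1+2\epsilon_2}$ with $\epsilon_1,\epsilon_2\in\{-1,0,1\}$. The exponents $3$ and $-3$ come only from the trivial and sign characters.

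By~\eqref{trace} there is a Laurent polynomial $G(Y)=\sum_{j=-3}^3g_jY^j$ over ${\mathbb Q}(v)$ such that $\tau(T_c^{-p})=G(x^p)$ for all integers $p$ coprime to $12$. Its extreme coefficients are $g_{-3}=1/P(x)$ and $g_3=1/P(x^{-1})=x^{36}/P(x)$. The exponents of $E_6$ are $1,4,5,7,8,11$, and Macdonald's formula~\cite{mac} for the weighted Poincar\'e polynomial of $F_4$ gives
$$
P(x)=\frac{\prod_{i=1}^6\big(x^{d_i}-(-1)^{d_i}\big)}{(x-1)^2(x^2-1)^2}.
$$
We claim that $G$ equals
$$
\widetilde G(Y)=\frac{Y^{-3}}{P(x)}\prod_{i=1}^6\big(Yx^{e_i}-(-1)^{d_i}\big).
$$

The two have the same coefficients of $Y^3$ and $Y^{-3}$, since the exponents sum to $36$ and four of the degrees are even. So it suffices to show that they agree at five points. At $Y=x$, both equal $Z_1=x^{-3}(x-1)^2(x^2-1)^2$. At $Y=x^{-k}$ with $k=1,5,7,11$, the function $\widetilde G$ vanishes.

To see that $G(x^{-k})=\tau(T_c^k)$ vanishes too, choose $c$ to be bipartite. Six copies of its word form a reduced word for the longest element $c^6$ of $F_4$. So $T_c^k=T_{c^k}$ for $k=1,5$, and $T_c^k=T_{c^6}T_{c^{k-6}}$ for $k=7,11$. In each case $\tau$ gives zero because $c^k$ is not the identity. This proves the claim.

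Finally, $p+e_i\equiv d_i\pmod2$, so $Z_p/Z_1=\widetilde G(x^p)/\widetilde G(x)$ equals~\eqref{target}. \qed

\subsection{Odd Coxeter numbers}
\label{odd}

Type $A_{2m}$ is covered by Theorem~\ref{main}. For the dihedral group $I_2(h)$ with $h$ odd, let $j=p\bmod h$ and $n=p+h-j$. Then
$$
\Cat_p\{I_2(h)\}=\frac{\{p+j\}\{n\}}{\{2\}\{h\}}.
$$
Here $h$ divides $n$, and exactly one of $p+j$ and $n$ is even, since their sum is odd. So this is the weight of $\cQ(p+j,2)\times\cQ(n,h)$ when $n$ is odd, and of $\cT(p+j)\times\cR(n;2,h)$ when $n$ is even. We have now obtained the following.

\begin{cor}
For every finite irreducible Coxeter group $W$ and every positive $p$ coprime to $h$, the polynomial $\Cat_p\{W\}$ is the generating function for one of the explicit sets constructed above. \qed
\end{cor}

\section{Comments and open problems}

\subsection{Descents and unitary groups}

Sagan and Savage first approached Shapiro's question through statistics on ballot sequences. One outcome was their theorem that Foata's bijection carries the number of descents of a binary word to the side of a Durfee square~\cite[Corollary 2.4]{ss:mp}. The index $k$ in Theorem~\ref{van} is this statistic in a slightly different form. It is the number of descents of a circular word, and it indexes the Durfee rectangles in the usual proof of the $q$-Vandermonde identity. So descents do organize a solution, provided that one iterates them.

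Theorem~\ref{fold} has a different source. Putting $s=x-1$ and $t=x$ turns $\{n\}$, up to sign, into the $q$-integer at $q=-x$. Under Ennola duality this change of sign exchanges general linear and unitary groups. Fu, Reiner, Stanton, and Thiem~\cite{frst} used it to study binomial coefficients at negative $q$. The last three lines of our table are the weighted Weyl groups of ${}^2A_{2m-1}$, ${}^2D_{m+1}$, and ${}^2E_6$. Thus Theorem~\ref{fold} can be viewed as an Ennola dual of the results of~\cite{gl,gltw}, although the duality is not used in the proof.

\subsection{Bijections}

Our sets are explicit and involve no signs, but the proofs that they have the right weights are algebraic. In addition, when $a$ and $b$ are both odd we have only the recursive model. Folding is not available there, since no Coxeter element of $\fS_a$ commutes with $w_0$.

\begin{question}
Is there a model by walks for $\Cat\{a,b\}$ when $a$ and $b$ are both odd? When one of them is even, is there a direct bijection between tiled run trees and distinguished walks with their attached elements of $\cE$?
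\end{question}

\subsection{Other quotients}

The Lucas atoms of~\cite{st} are the polynomials $P_n$ determined by $\{n\}=\prod_{d|n}P_d$. If $n$ is a power of a prime $p$, then $P_n=\wt\cQ(n,n/p)$. If $n$ has exactly two prime divisors $p$ and $q$, then Lemma~\ref{Llem} and M\"obius inversion give $P_n=\wt\cL(n/p,n/q)$. We have not found a model for general $n$. One would interpret every polynomial quotient of products of Lucas polynomials at once.

\begin{question}
What does $P_n$ count when $n$ has three or more prime divisors?
\end{question}

Bergeron, Ceballos, and K\"ustner~\cite{bck} considered a different deformation of~\eqref{cat}, in which $\{n\}$ is replaced by the $q$-analogue of the $n$th Fibonacci number. Their positivity and unimodality problems are discussed in~\cite{cimsy}. Our results do not apply to these polynomials, because we know of no analogue of Theorem~\ref{van} or of Lemma~\ref{Llem} in that setting.

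\end{document}
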